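# A short proof of the half-integral Erdős–Pósa theorem for non-null S–T paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekan, Geniet, Hatzel, Pilipczuk, Sokołowski, Seweryn and Witkowski proved that non-null $S$–$T$ paths in graphs labelled by a finite group have the half-integral Erdős–Pósa property. Their bound is not explicit and depends on the group. We give a proof of about one page, from the same two external theorems, which works for every group and gives a hitting set of size $3k-3$. A further page removes every external ingredient except Menger's theorem and improves the bound to $2k-2$.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. Let $\Gamma$ be a group with identity $1$. In a *$\Gamma$-labelled graph*, each orientation of each edge has a label in $\Gamma$, and opposite orientations have inverse labels. The *value* $\lambda(P)$ of a path or walk $P$ is the product of the labels along it. We call $P$ *null* if $\lambda(P)=1$, and *non-null* otherwise. This does not depend on the direction of $P$.

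An *$S$–$T$ path* starts in $S$ and ends in $T$; its inner vertices are unrestricted. "Disjoint" means vertex-disjoint.

**Theorem 1.** *There is a function $f$ with the following property. Let $\Gamma$ be any group, $G$ a $\Gamma$-labelled graph, $S,T\subseteq V(G)$ and $k\ge1$. Then $G$ contains*

- *$k$ distinct non-null $S$–$T$ paths such that every vertex lies on at most two of them, or*
- *a set of at most $f(k)$ vertices meeting every non-null $S$–$T$ path.*

*One can take $f(k)=2k-2$.*

### Previous results

Chekan et al. [1] proved this half-integral Erdős–Pósa property for finite $\Gamma$, with $f$ depending on $\Gamma$. They first treat unbreakable graphs. They then define types of graphs with an interface, prove that types are finite in number and compositional, and reduce to the unbreakable case by gadget replacement and a double induction. They ask whether $f$ can be made explicit, and whether it can be made independent of $\Gamma$. I know of no other proof of their full theorem.

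Kwon and Yoo [4] used walls to prove a half-integral theorem for paths in *unoriented* labellings by finite abelian groups. It covers the theorem of [1] for $\Gamma=(\mathbb Z/2\mathbb Z)^d$, with a computable bound that grows with $|\Gamma|$.

The proof in [1] relies on two external results.

**Menger's theorem** [5]. *The maximum number of disjoint $S$–$T$ paths equals the minimum size of a vertex set meeting all $S$–$T$ paths.*

**Theorem A** (Chudnovsky, Geelen, Gerards, Goddyn, Lohman and Seymour [2]). *For every vertex set $Z$ of a group-labelled graph and every $k\ge1$, there are $k$ disjoint non-null $Z$–$Z$ paths, or at most $2k-2$ vertices meeting all such paths.*

### What is new

The new idea is to take a **minimum $S$–$T$ separator $Z$, however large, as the terminal set**. Consider the non-null paths from $Z$ to $Z\cup S\cup T$. They have the ordinary Erdős–Pósa property, and every non-null $S$–$T$ path contains one. Conversely, disjoint ones can be completed to non-null $S$–$T$ paths along the Menger paths through $Z$. This overlays two families of disjoint paths, so each vertex is used at most twice.

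Section 3 is a complete proof with $f(k)=3k-3$. It uses no unbreakability, types, gadgets or induction over separations, and it answers both questions above.

Section 4 is optional. It shows that Theorem A is not needed either, and gives $f(k)=2k-2$.

The bound is asymptotically optimal up to a factor of two. Take $G=K_{k-1}$ and $S=T=V(G)$, and label every edge by the non-identity element of $\mathbb Z/2\mathbb Z$. Every non-null path has at least two vertices, so the first outcome fails. Every edge is a non-null path, so the second outcome needs $k-2$ vertices.

## 2. Three elementary facts

We write $xPy$ for the segment of a path $P$ traversed from $x$ to $y$, and $P^{-1}$ for the reverse of $P$. Juxtaposition denotes concatenation.

**Splitting.** If a non-null path is split at a vertex, one of the two parts is non-null.

**Shifting.** To *shift* at a vertex $u$ by $\gamma\in\Gamma$, multiply the labels entering $u$ by $\gamma$ on the right, and the labels leaving $u$ by $\gamma^{-1}$ on the left. Walks with neither end at $u$ keep their values. Walks that end at $u$ and start elsewhere have their values multiplied by $\gamma$ on the right, so any one such walk can be made null.

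**Tripods** (as in [1]). Let $P$ be a non-null path from $y_1$ to $y_2$. Let $R$ be a path that meets $P$ exactly in the last vertex $w$ of $R$. Then at least one of the two paths that follow $R$ and continue along $P$ to $y_1$ or to $y_2$ is non-null. Indeed, their values differ, since $\lambda(wPy_1)^{-1}\lambda(wPy_2)=\lambda(P)\neq1$.

## 3. The proof

A *leaf* is a vertex of degree one.

**Lemma 2.** *Let $H$ be a $\Gamma$-labelled graph, $L$ a set of leaves, $Z\subseteq V(H)\setminus L$ and $k\ge1$. Then there are $k$ disjoint non-null $Z$–$(Z\cup L)$ paths, or at most $3k-3$ vertices meeting all such paths.*

*Proof.* By Theorem A, we may assume that deleting some set of at most $2k-2$ vertices destroys all non-null $Z$–$Z$ paths. Delete it from $H$, $Z$ and $L$. It remains to find the $k$ paths or a hitting set of at most $k-1$ vertices.

Starting with $A=Z$, we enlarge $A$ while keeping all $A$–$A$ paths null. An *ear* is a path of length at least two that meets $A$ exactly in its ends. If there is an ear, it is null, so we can shift at its inner vertices, in order, to give all its edges label $1$. These vertices are outside $A\cup L$, so the values of $A$–$(A\cup L)$ paths do not change. Now add these vertices to $A$.

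All $A$–$A$ paths are still null. By splitting, it suffices to check those with no inner vertex in the new $A$. Each of these extends along the ear, with the same value, to a path between vertices of the old $A$.

Repeat until there is no ear. Let $Y$ be the set of vertices $y\in A$ from which there is a non-null path $R_y$ to $L$ with no other vertex in $A$. The paths $R_y$ are disjoint, since the union of two intersecting ones would contain an ear.

If $H[A]$ has $k$ disjoint $Z$–$Y$ paths, they are null, and appending the corresponding paths $R_y$ gives the required $k$ paths. Otherwise, by Menger's theorem, a set $X$ of at most $k-1$ vertices meets all $Z$–$Y$ paths in $H[A]$.

Let $P$ be a non-null $Z$–$(Z\cup L)$ path. It must end in $L$. Let $y$ be its last vertex in $A$. As there is no ear, the part of $P$ up to $y$ lies in $H[A]$. This part is null, so $y\in Y$, and hence $P$ meets $X$. ∎

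*Proof of Theorem 1 with $f(k)=3k-3$.* Form $H$ from $G$ by attaching a new leaf to each vertex of $S$, and another new leaf to each vertex of $T$, using edges labelled $1$. Call these two sets of leaves $S^*$ and $T^*$, and let $L=S^*\cup T^*$. The $S^*$–$T^*$ paths of $H$ correspond to the $S$–$T$ paths of $G$, with the same values.

Menger's theorem in $G$ gives a set $Z\subseteq V(G)$ meeting all $S^*$–$T^*$ paths, and disjoint $S^*$–$T^*$ paths $Q_z$ for $z\in Z$, with $V(Q_z)\cap Z=\{z\}$. Split $Q_z$ at $z$ as $Q_z=S_zT_z$. Shift at each $z\in Z$ to make $S_z$ null. This changes the value of no $S^*$–$T^*$ path. Apply Lemma 2.

*Suppose it gives a hitting set.* Every non-null $S^*$–$T^*$ path meets $Z$, so by splitting it contains a non-null $Z$–$L$ path, and is therefore hit. Replacing any vertex of $L$ in the set by its neighbour gives the second outcome.

*Suppose it gives $k$ disjoint paths.* By splitting, we may assume that they have no inner vertex in $Z$. For each such path $P$, let $U(P)$ be the union of $P$ and the one or two paths $Q_z$ with $z\in V(P)\cap Z$. The paths $P$ are disjoint, the paths $Q_z$ are disjoint, and each $Q_z$ is used at most once. So every vertex lies in at most two of the graphs $U(P)$.

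It remains to find a non-null $S^*$–$T^*$ path in each $U(P)$. These paths will be distinct, because each meets $Z$, and does so only in vertices of its own $P$.

If a path $Q_z$ used in $U(P)$ is non-null, take it. Otherwise both halves $S_z,T_z$ of each such path are null, and the roles of $S$ and $T$ are symmetric. The graph $P-Z$ is empty or lies in one component of $H-Z$. No component meets both $S^*$ and $T^*$, so we may assume that this component, if there is one, avoids $T^*$. Then, for each end $z\in Z$ of $P$, the path $T_z$ meets $P$ only in $z$.

- If $P$ runs from $z\in Z$ to $L$, then it ends in $S^*$. Take $P^{-1}T_z$.
- If $P$ runs from $z\in Z$ to $z'\in Z$, follow $S_z$ from $S^*$ to its first vertex on $P$. The tripod fact gives a non-null path in $S_z\cup P$ from $S^*$ to some $y\in\{z,z'\}$. This path meets $T_y$ only in $y$. Append $T_y$.

In both cases we obtain a non-null $S^*$–$T^*$ path in $U(P)$. ∎

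This completes the proof of the theorem of [1], for all groups and with a linear bound.

## 4. Doing without Theorem A

We now prove Lemma 2 from scratch, with $2k-2$ in place of $3k-3$. The deduction above then gives $f(k)=2k-2$, using only Menger's theorem.

Keep $H$ and $L$ as in Lemma 2, and write $A+u$ for $A\cup\{u\}$. For $A\subseteq V(H)\setminus L$, an *$A$-link* is a non-null path with both ends in $A\cup L$ and no inner vertex in $A$. It has no inner vertex in $L$ either, as $L$ consists of leaves. An *$A$-packing* is a set of disjoint $A$-links, and its *weight* is the number of vertices of $A$ that it covers. Let $\mu(A)$ be the maximum weight.

**Lemma 3.** *Some set of at most $\mu(A)$ vertices meets every non-null $A$–$(A\cup L)$ path.*

This suffices: either $\mu(Z)\le 2k-2$, or some $Z$-packing contains $k$ paths with an end in $Z$.

*Proof.* Use induction on $|V(H)\setminus A|$, and put $\mu=\mu(A)$. If some shift at some vertex $u\notin A\cup L$ makes $\mu(A+u)\le\mu$, then the hitting set for $A+u$ also serves for $A$. So assume:

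$(*)$ For every $u\notin A\cup L$, after any shift at $u$, some $(A+u)$-packing has weight greater than $\mu$.

Take an $A$-packing of weight $\mu$, and let $X$ be the set of vertices of $A$ it covers. We show that $X$ is the required set. Suppose a non-null $A$–$(A\cup L)$ path $W=v_0v_1\dots v_m$ avoids $X$. By splitting, we may assume $W$ is an $A$-link. Put $B=X+v_0$. Since $|B|=\mu+1$, no $A$-packing covers $B$.

A *system for $v$* is a set of disjoint paths that covers $B$ and consists of an $A$-packing and one further *loose* path. The loose path starts in $B$, has no other vertex in $A\cup L$, and ends at $v$. The packing in a system covers $\mu$ vertices of $B$, so a system covers no vertex of $A\setminus B$. Our chosen packing, together with the one-vertex path $v_0$, is a system for $v_0$.

**Claim.** *Let $\mathcal F$ be a system for $v$ with loose path $P_0$. Let $e$ be a path of length $0$ or $1$ from $v$ to a vertex $u\notin A\cup L$. Then there is a system for $u$ whose loose path has value different from $\lambda(P_0e)$.*

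*Proof of the claim.* Temporarily shift at $u$ to make the walk $P_0e$ null. We need a system for $u$ whose loose path is now non-null.

By $(*)$, there are $(A+u)$-packings of weight greater than $\mu$. Choose one, $\mathcal Q$, with the fewest edges outside $\mathcal F$ and, subject to this, the most paths. Some $Q_u\in\mathcal Q$ ends at $u$, since otherwise $\mathcal Q$ would be an $A$-packing of weight greater than $\mu$.

It suffices to show that $\mathcal Q$ covers $B$. Indeed, the $A$-packing $\mathcal Q\setminus\{Q_u\}$ cannot cover $B$, so $Q_u$ then starts in $B$ and serves as the loose path.

Suppose that $x\in B$ is not covered by $\mathcal Q$. Let $P$ be the path of $\mathcal F$ containing $x$, traversed from its end $x$.

First, $P$ meets $\mathcal Q$. Suppose not. If $P\ne P_0$, we could add $P$ to $\mathcal Q$, contrary to its choice. If $P=P_0$, replacing $Q_u$ by the $A$-link $P_0eQ_u^{-1}$ would give an $A$-packing of weight greater than $\mu$.

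Let $w$ be the first vertex of $P$ on a path $Q\in\mathcal Q$. Consider the two paths that follow $xPw$ and continue along $Q$ to one of its ends. By the tripod fact, we can choose a non-null one, $Q'$. If $P$ is an $A$-link and is one of these two paths, choose $Q'=P$. Let $y$ be the end of $Q$ that is not an end of $Q'$. Let $\mathcal Q'$ be the family of disjoint paths obtained from $\mathcal Q$ by replacing $Q$ with $Q'$. Its ends are those of $\mathcal Q$, with $x$ in place of $y$.

If $y=u$, then $\mathcal Q'$ is an $A$-packing of weight greater than $\mu$, which is impossible. So $y\in A\cup L$.

The discarded segment $wQy$ has an edge outside $\mathcal F$. Otherwise it lies in $P$, because the paths of $\mathcal F$ are disjoint. Since $y\in A\cup L$ and $y\ne x$, the path $P$ is then an $A$-link from $x$ to $y$, and it is one of our two candidates. We would have chosen $Q'=P$, contrary to the definition of $y$.

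In particular $w\neq y$. So every inner vertex of $Q'$ is an inner vertex of $Q$, or an inner vertex of $P$ not on $\mathcal Q$. None of these lies in $A+u$. Hence $\mathcal Q'$ is an $(A+u)$-packing. Its weight is at least that of $\mathcal Q$, and it has fewer edges outside $\mathcal F$. This contradiction proves the claim.

Now let $e$ be the last edge of $W$. There is a system for $v_{m-1}$ whose loose path $P_0$ makes $P_0e$ non-null. For $m=1$, the initial system works. For $m\ge2$, apply the claim along $W$ to obtain a system for $v_{m-1}$. Apply it once more, with $u=v=v_{m-1}$, to obtain a second system whose loose path has a different value. One of these two works.

The vertex $v_m$ lies on no path of this system. If $v_m\in A$, this holds because $v_m\notin B$. If $v_m\in L$, then $v_m$ is not on $P_0$, and a link containing $v_m$ would contain its only neighbour $v_{m-1}$, which is on $P_0$.

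Replacing $P_0$ by $P_0e$ therefore gives an $A$-packing that covers $B$, a contradiction. ∎

With $L=\emptyset$, Lemma 3 also gives a short proof of Theorem A itself.

## Sources of ideas

The tripod fact, and obtaining congestion two by overlaying two disjoint families, come from [1]. Shifting, adding ears and attaching leaves are standard devices. Ibrahimpur and Swamy [3] reduce the related problem of edge-disjoint odd $(u,v)$-trails to a problem with a single terminal set, namely $\{u,v\}$.

In Section 4, enlarging the terminal set and rerouting a packing with the fewest new edges follow Schrijver's proof of Mader's theorem [7] and the related proofs in [2, 6]. Moving the loose end along $W$ is modelled on the usual proof of Gallai's lemma for matchings.

## References

[1] V. Chekan, C. Geniet, M. Hatzel, M. Pilipczuk, M. Sokołowski, M. T. Seweryn and M. Witkowski, Half-integral Erdős–Pósa property for non-null $S$–$T$ paths, arXiv:2408.16344 (2024).

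[2] M. Chudnovsky, J. Geelen, B. Gerards, L. Goddyn, M. Lohman and P. Seymour, Packing non-zero $A$-paths in group-labelled graphs, *Combinatorica* 26 (2006), 521–532.

[3] S. Ibrahimpur and C. Swamy, Min-max theorems for packing and covering odd $(u,v)$-trails, arXiv:1708.06857 (2017).

[4] O. Kwon and Y. Yoo, Erdős–Pósa property of $A$-paths in unoriented group-labelled graphs, *Combinatorica* 46 (2026), Article 9; arXiv:2411.05372.

[5] K. Menger, Zur allgemeinen Kurventheorie, *Fund. Math.* 10 (1927), 96–115.

[6] G. Pap, Packing non-returning $A$-paths, *Combinatorica* 27 (2007), 247–251.

[7] A. Schrijver, A short proof of Mader's $\mathcal S$-paths theorem, *J. Combin. Theory Ser. B* 82 (2001), 319–321.
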